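# The approximate Burr Conjecture for trees without long directed paths, and an almost linear bound for all trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the following relaxation of Burr's Conjecture. For every $\alpha>0$ there is a $\gamma>0$ such that every digraph of chromatic number at least $(2+\alpha)k$ contains each oriented tree of order $k$ that has no directed path longer than $\gamma k/\log^4k$. The factor $2$ is best possible. The result covers almost all orientations of every tree, and all orientations of almost every tree. We also show that chromatic number $2^{O(\log^*k)}k$ forces every oriented tree of order $k$, improving the bound $O(k\log k)$ of Fan, Lu and Chen. Nothing is assumed about the order or the density of the host digraph.

## 1 Introduction

Three classical conjectures predict when a global parameter of a host forces every tree of order $k$, however large and sparse the host is. The Erdős–Sós Conjecture concerns the average degree; it was recently proved by GPT-6 Astra (see [13]). The Loebl–Komlós–Sós Conjecture concerns the median degree; its approximate version was established by Hladký, Komlós, Piguet, Simonovits, Stein and Szemerédi [8]. The present paper is about the third, which concerns oriented trees and the chromatic number.

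**Conjecture 1.1** (Burr 1980 [5]). *For $k\ge2$, every digraph of chromatic number at least $2k-2$ contains each oriented tree of order $k$.*

The bound would be tight, since a regular tournament of order $2k-3$ contains no out-star of order $k$. The restriction to tournaments is Sumner's Conjecture, which Kühn, Mycroft and Osthus proved first approximately and then exactly for large $k$ [9, 10].

For general hosts, Burr proved that chromatic number $(k-1)^2$ suffices. This was lowered to $k^2/2-k/2+1$ by Addario-Berry, Havet, Linhares Sales, Reed and Thomassé [1], to $O(k^{3/2})$ by Bessy, Gonçalves and Reinald [4], and to $O(k\log k)$ by Fan, Lu and Chen [6]. Naia [11] obtained $O(k\log n)$ for hosts of order $n$. Linear bounds are known for special trees, such as paths with boundedly many changes of direction [4]. For antidirected trees the conjecture follows from the directed form of the Erdős–Sós theorem [13, 14]. See [15] for a survey.

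Our main result attains the conjectured constant for every tree that has no very long directed path.

**Theorem 1.2** (Main result). *For every $\varepsilon>0$ there is a number $C$ with the following property. Let $T$ be an oriented tree of order $k\ge2$ in which every directed path has at most $b$ arcs. Then $T$ is contained in every digraph of chromatic number at least*
$$(2+\varepsilon)k+Cb\log^4k .$$

The statement in the abstract follows with $\varepsilon=\alpha/2$ and $\gamma=\alpha/(2C)$. Stars have $b=1$, so the factor $2$ cannot be lowered.

By a union bound over pairs of vertices, a random orientation of any tree of order $k$ has $b\le3\log k$ with probability at least $1-1/k$. Almost all labelled trees of order $k$ have diameter $k^{1/2+o(1)}$ [12]. This gives the following.

**Corollary 1.3.** *Chromatic number $(2+o(1))k$ forces almost all orientations of any given tree of order $k$. It also forces all orientations of almost all labelled trees of order $k$.*

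For arbitrary trees we come close to a linear bound. Here $\log^*k$ is the number of times the logarithm must be applied to $k$ to reach a value at most $1$.

**Theorem 1.4.** *There is a number $C$ such that, for every $k\ge2$, every digraph of chromatic number at least $C^{\log^*k}\,k$ contains each oriented tree of order $k$.*

We do not prove Conjecture 1.1 in full. For trees with very long directed paths our general bound is Theorem 1.4, which is not linear.

Our plan is modelled on [8]: *(a)* decompose the host so that the relevant degrees are bounded in terms of $k$, *(b)* find a suitable structure in the decomposition, and *(c)* embed the tree using that structure. As in the Loebl–Komlós–Sós problem, an embedding can always be continued from a vertex of large degree, so the structure only has to serve the vertices of small degree.

The tools differ from those of [8], and we use no regularity lemma. Step *(a)*, in Section 3, uses the stationary distribution of a random walk. Step *(b)*, in Section 4, produces absorbing sets of small chromatic number. Step *(c)* is carried out in Section 5. Theorem 1.4 is proved in Section 6.

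Embedding a tree by deleting an absorbing set goes back to the kernel arguments of [1]. Absorbing sets are also the tool of [6], and we claim no priority for their use at a logarithmic cost per vertex of the tree. Our contribution is to bring the average cost down to $2+o(1)$. The treatment of paths builds on the acyclic sets of [4].

## 2 Notation and preliminaries

### 2.1 General notation

Digraphs are finite and have no loops or parallel arcs; directed $2$-cycles are allowed. Logarithms are to base $2$. We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbours and in-neighbours of $v$. For a sign $\sigma\in\{+,-\}$, the members of $N^\sigma(v)$ are the *$\sigma$-neighbours* of $v$. We set $\deg^+(v,X):=|N^+(v)\cap X|$.

Without qualification, the words *neighbour*, *degree*, *distance* and *independent* refer to the underlying graph, and so does the chromatic number $\chi$. For $X\subseteq V(D)$ we write $\chi(X):=\chi(D[X])$. The set $X$ is *acyclic* if $D[X]$ has no directed cycle.

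For an oriented tree $T$, let $f(T)$ be the least integer such that every digraph of chromatic number at least $f(T)$ contains $T$. Reversing all arcs of $T$ does not change $f(T)$.

A digraph of maximum out-degree at most $s$ is $2s$-degenerate. This gives the following.

**Fact 2.1.** *If $D$ has maximum out-degree at most $s$, or maximum in-degree at most $s$, then $\chi(D)\le2s+1$.*

### 2.2 Absorbing sets

A set $K$ *absorbs* a vertex $v$ if $v\in K$ or $v$ has an out-neighbour in $K$. It is an *absorbing set* of $D$ if it absorbs every vertex of $D$. A *kernel* is an independent absorbing set.

**Fact 2.2.** *Every acyclic digraph has a kernel.*

Indeed, take the sinks, delete the vertices they absorb, and repeat.

The strong components of any digraph can be listed so that each arc between two components goes from the later one to the earlier one. We call this a *sink-first order*.

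### 2.3 Probabilistic tools

We use two standard results; see [2].

**Lemma 2.3** (Chernoff bound). *Let $X$ be a sum of independent $\{0,1\}$-variables, let $\mu>0$ and let $\delta\in(0,1]$. If $\mathbb EX\ge\mu$ then $\mathbb P(X<(1-\delta)\mu)\le e^{-\delta^2\mu/3}$. If $\mathbb EX\le\mu$ then $\mathbb P(X>(1+\delta)\mu)\le e^{-\delta^2\mu/3}$.*

**Lemma 2.4** (Local lemma). *Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $t$ of the others. If $ep(t+1)\le1$, then with positive probability none of them occurs.*

## 3 Decomposing digraphs of bounded out-degree

The vertices of out-degree less than $k$ may have arbitrarily large in-degrees, which rules out a direct use of the local lemma. It is enough, however, to bound the degrees inside strong components.

**Definition 3.1** ($\Delta$-tame). A digraph is *$\Delta$-tame* if each of its strong components induces a digraph of maximum degree at most $\Delta$.

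Induced subdigraphs of a $\Delta$-tame digraph are $\Delta$-tame. Stationary weights, on which the next proof rests, have been used before in digraph colouring, for instance for majority colourings [7].

**Lemma 3.2.** *Let $d,q\ge2$ be integers, and let $D$ have maximum out-degree at most $d$. Then there is a partition $V(D)=V_1\cup\dots\cup V_q$ such that $D-V_i$ is $2d^q$-tame for each $i$.*

*Proof.* Each strong component of $D-V_i$ lies in a strong component of $D$. So we may assume that $D$ is strongly connected and has at least two vertices.

Consider the random walk that moves to a uniformly chosen out-neighbour. Its stationary distribution $\pi$ is positive, and
$$\sum_{u\in N^-(v)}\pi(u)\le d\,\pi(v)\qquad\text{for every }v. \tag{3.1}$$
Let $\lambda(v):=\lfloor\log_d\pi(v)\rfloor$, and let $V_i$ consist of the vertices with $\lambda(v)\equiv i\pmod q$. By (3.1), $\lambda$ decreases by at most one along any arc.

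Let $Q$ be a strong component of $D-V_i$. A directed path in $Q$ from a vertex maximizing $\lambda$ to a vertex minimizing $\lambda$ meets every intermediate value. None of these values is congruent to $i$, so there are at most $q-1$ of them. Hence $\pi(u)>d^{-(q-1)}\pi(v)$ for all $u,v\in Q$. By (3.1), each vertex of $Q$ has at most $d^q$ in-neighbours in $Q$. Its degree in $D[Q]$ is therefore at most $d^q+d\le2d^q$. ∎

## 4 Finding absorbing sets

We need two kinds of absorbing set. The one in Lemma 4.2 will host many leaves at once. The one in Lemma 4.6 will be used for long paths.

### 4.1 Absorbing many times

**Lemma 4.1.** *For every $\eta\in(0,1]$ there is a number $C$ such that the following holds for all $\Delta\ge2$ and $m\ge C\log\Delta$. Every $\Delta$-tame digraph has a vertex set $K$ such that*

1. *$\deg^+(v,K)\ge m$ for every $v\notin K$, and*
2. *$\deg^+(v,K)\le(1+\eta)m$ for every $v\in K$.*

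*Proof.* We choose $K$ one strong component at a time, in a sink-first order. Later choices do not change $\deg^+(v,K)$ for a vertex $v$ already treated.

Let $Q$ be the current component. For $v\in Q$, let $a(v)$ be the number of out-neighbours of $v$ already placed in $K$. Set $\mu:=(1+\eta/2)m$, and for $p\in[0,1]^Q$ set
$$s_v(p):=a(v)+\sum_{u\in N^+(v)\cap Q}p_u .$$
By Brouwer's theorem, the self-map of $[0,1]^Q$ with coordinates
$$p\mapsto\max\{0,\min\{1,\;p_v+\mu-s_v(p)\}\}$$
has a fixed point $p$. At this point,
$$p_v<1\ \Rightarrow\ s_v(p)\ge\mu,\qquad\qquad p_v>0\ \Rightarrow\ s_v(p)\le\mu. \tag{4.1}$$

Put each $v\in Q$ into $K$ independently with probability $p_v$. Then $X_v:=\deg^+(v,K)$ has expectation $s_v(p)$. Call $v$ *bad* if $p_v<1$ and $X_v<m$, or if $p_v>0$ and $X_v>(1+\eta)m$. By (4.1) and Lemma 2.3 with $\delta=\eta/(2+\eta)$, a vertex is bad with probability at most $2e^{-\eta^2m/27}$.

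This event depends only on the choices in $N^+(v)\cap Q$, so it is mutually independent of all but at most $\Delta^2$ of the others. If $C$ is large, Lemma 2.4 gives an outcome of positive probability with no bad vertex. In that outcome $v\notin K$ implies $p_v<1$, and $v\in K$ implies $p_v>0$. Both assertions follow. ∎

Rotating the omitted class in Lemma 3.2 removes the tameness assumption at a negligible cost.

**Lemma 4.2.** *For every $\varepsilon>0$ there is a number $C$ such that the following holds for all integers $d\ge2$ and $m\ge C\log d$. Every digraph $D$ of maximum out-degree at most $d$ has a vertex set $K$ with $\chi(K)\le(2+\varepsilon)m$ such that $\deg^+(v,K)\ge m$ for every $v\notin K$.*

*Proof.* Choose $q\ge2$ and $\eta\in(0,1]$ with $2(1+\eta)q/(q-1)\le2+\varepsilon/2$. Let $V_1,\dots,V_q$ be given by Lemma 3.2, and set $m':=\lceil m/(q-1)\rceil$.

For $i=1,\dots,q$ in turn, apply Lemma 4.1 with parameter $m'$ to the $2d^q$-tame digraph
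$$D-(V_i\cup K_1\cup\dots\cup K_{i-1}),$$
and call the resulting set $K_i$. This is possible if $C$ is large. Let $K$ be the union of the disjoint sets $K_i$.

A vertex outside $K$ belongs to $q-1$ of these $q$ digraphs, so it has at least $(q-1)m'\ge m$ out-neighbours in $K$. By Fact 2.1, and since $C$ is large,
$$\chi(K)\le q\big(2(1+\eta)m'+1\big)\le(2+\varepsilon/2)m+5q\le(2+\varepsilon)m.\qquad∎$$

### 4.2 Acyclic absorbing sets

**Definition 4.3** (Cascade). A *cascade* of length $t$ in $D$ is a sequence $I_1,\dots,I_t$ of possibly empty independent sets such that no vertex of $I_j$ is absorbed by $I_1\cup\dots\cup I_{j-1}$. Its *remainder* is the subdigraph induced by the vertices not absorbed by $I_1\cup\dots\cup I_t$. The cascade is *complete* if the remainder has no vertices.

Every arc inside the union of a cascade goes from an earlier set to a later one. So the union of a complete cascade of length $t$ is an acyclic absorbing set of chromatic number at most $t$. Any cascade can be continued by a cascade in an induced subdigraph of its remainder.

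We start with a known observation, close to the argument in [11].

**Fact 4.4.** *Every digraph of order $n\ge1$ has a complete cascade of length at most $\log n+1$.*

*Proof.* Choose a vertex whose in-degree is at least its out-degree, delete it together with its neighbours, and repeat in what is left. Each chosen vertex absorbs more than half of the vertices deleted at its step. So the chosen vertices form an independent set absorbing more than half of the digraph. Iterate on the remainder. ∎

We now replace the order by the maximum degree. As in Beck's approach to the local lemma [3], a random process first breaks the problem into small pieces.

**Lemma 4.5.** *Every digraph of maximum degree at most $\Delta$, where $\Delta\ge2$, has a complete cascade of length $O(\log^3\Delta)$.*

*Proof.* It suffices to prove the following statement.

> If $D$ has maximum degree at most $\Delta$ and maximum out-degree $d\ge1$, then $D$ has a cascade of length $O(\log^2\Delta)$ whose remainder has all out-degrees less than $d/2$.

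After $O(\log\Delta)$ applications the remainder is independent, and we take it as the last set.

**Step 1: A random cascade.** Let $R:=\lceil C_0\log\Delta\rceil$ for a large constant $C_0$, and let $U_0:=V(D)$. In round $j=1,\dots,R$, mark each vertex of $D$ independently with probability $1/(2d)$. Let $I_j$ consist of the marked vertices of $U_{j-1}$ that have no marked out-neighbour. Let $U_j$ consist of the vertices of $U_{j-1}$ not absorbed by $I_j$. Then $I_1,\dots,I_R$ is a cascade. Call $v$ *heavy* if $v\in U_R$ and $\deg^+(v,U_R)\ge d/2$.

Condition on the first $j-1$ rounds. Suppose that $v\in U_{j-1}$ and that $S:=N^+(v)\cap U_{j-1}$ has size at least $d/2$. For $u\in S$, consider the event that $u$ is the only vertex of $S\cup N^+(u)$ marked in round $j$. These events are disjoint. Each implies $v\notin U_j$, and each has probability at least
$$\frac1{2d}\Big(1-\frac1{2d}\Big)^{2d-1}\ge\frac1{2ed}.$$
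Their union has probability more than $1/11$, and it depends only on the marks of round $j$ within distance $2$ of $v$.

A heavy vertex satisfies the above supposition in every round. Hence any $R$ vertices at pairwise distance at least $5$ are all heavy with probability at most $(10/11)^{R^2}$.

**Step 2: Separating the heavy vertices.** A *chain from $v$* is a sequence $v=u_1,\dots,u_R$ of vertices at pairwise distance at least $5$ in which consecutive vertices have distance exactly $5$. Let $\mathcal E_v$ be the event that some chain from $v$ consists of heavy vertices. Then
$$\mathbb P(\mathcal E_v)\le\Delta^{5R}(10/11)^{R^2}.$$
By induction, membership of a vertex in $U_j$ depends only on marks within distance $2j$ of it. So $\mathcal E_v$ depends only on marks within distance $7R$ of $v$. At most $\Delta^{14R+1}$ vertices lie within distance $14R$ of $v$. For large $C_0$, Lemma 2.4 gives an outcome in which no $\mathcal E_v$ occurs. Fix such an outcome.

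We claim that no path of heavy vertices, in the underlying graph, joins two vertices $v,z$ whose distance in $D$ is at least $5R$. Given such a path, let $u_1:=v$. For $i<R$, let $u_{i+1}$ be the successor on the path of the last vertex within distance $4$ of $u_i$. This successor exists, because $u_i$ is within distance $5(i-1)$ of $v$ and hence at distance more than $4$ from $z$. Then $u_1,\dots,u_R$ is a heavy chain, a contradiction.

So every connected component of the graph induced by the heavy vertices has at most $\Delta^{5R}$ vertices.

**Step 3: Absorbing the heavy vertices.** By Fact 4.4, each of these components has a complete cascade of length at most $5R\log\Delta+1$. There are no arcs between the components, so we may unite these cascades term by term and append the result to $I_1,\dots,I_R$. The total length is $O(\log^2\Delta)$. The remainder lies in $U_R$ and contains no heavy vertex, as required. ∎

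**Lemma 4.6.** *Every digraph $D$ of maximum out-degree at most $d$, where $d\ge2$, has an acyclic absorbing set of chromatic number $O(\log^3d)$.*

*Proof.* We first extend Lemma 4.5 to $\Delta$-tame digraphs. Go through the strong components in a sink-first order. In each component, take a complete cascade on the vertices not absorbed by the sets chosen so far. No arc joins chosen vertices of different components. Hence the term-by-term union is a complete cascade of length $O(\log^3\Delta)$.

Now Lemma 3.2 with $q=2$ splits $V(D)$ into sets $V_1,V_2$ that induce $2d^2$-tame digraphs. Take a complete cascade of $D[V_1]$. Its remainder in $D$ lies in $V_2$ and is therefore tame. Continue with a complete cascade of that remainder. ∎

## 5 Embedding the tree

Throughout this section we fix $k\ge2$, and all trees have order at most $k$. Let $c=O(\log^3k)$ be an integer bounding the chromatic number in Lemma 4.6 for $d=k$.

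We build the tree by two operations: attaching many leaves, and attaching one path. Each costs about two colours per new vertex.

### 5.1 Attaching leaves

**Lemma 5.1.** *For every $\varepsilon>0$ there is a number $C$, independent of $k$, with the following property. Let $T$ have at least three vertices, and let $L$ be a set of $m\ge C\log k$ leaves of $T$ that are all sinks or all sources. Then*
$$f(T)\le f(T-L)+(2+\varepsilon)m.$$

*Proof.* By symmetry, assume that the leaves in $L$ are sinks. Let $\chi(D)\ge f(T-L)+\lfloor(2+\varepsilon)m\rfloor$, and let $S$ be the set of vertices of $D$ of out-degree less than $k$. Apply Lemma 4.2 to $D[S]$ to obtain $K\subseteq S$. Then $\chi(D-K)\ge f(T-L)$, so we can embed $T-L$ in $D-K$.

First embed those leaves of $L$ whose neighbour is mapped to $S$. Each vertex of $S\setminus K$ has at least $m$ out-neighbours in $K$, so these leaves can be placed greedily in $K$. For every other leaf, the image of its neighbour has out-degree at least $k$, and hence has an unused out-neighbour. ∎

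### 5.2 The path lemma and the idea behind it

A *pendant path* of $T$ is a path $x_0x_1\dots x_\ell$, with $\ell\ge1$, in which $x_0$ is a leaf of $T$ and $x_1,\dots,x_{\ell-1}$ have degree two in $T$.

**Lemma 5.2.** *Let $x_0\dots x_\ell$ be a pendant path of $T$ whose directed subpaths have at most $b$ arcs, and let $T':=T-\{x_0,\dots,x_{\ell-1}\}$. Then*
$$f(T)\le f(T')+2\ell+2bc.$$

Deleting a new absorbing set for every vertex of the path would be too expensive. Instead we keep an acyclic reservoir $Y$ and delete only one kernel of it per step, which costs one colour. This is an adaptation of the treatment of directed paths in [4].

A vertex with a neighbour in $Y$ simply waits. When its last neighbour in $Y$ is deleted, it can use that neighbour to start a piece of the path. The direction of the arc between them does not matter, because at a turn of the path both directions occur. The vertices released in this way then build their own reservoir, which costs a second colour per step.

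The key point is that released vertices have no neighbours in the surviving old reservoir. So merging the two reservoirs takes the maximum of their chromatic numbers rather than the sum. At the end we can therefore afford to delete the whole reservoir.

### 5.3 Attaching a path

Fix a digraph $D$ with vertex set $V$, and a pendant path as in Lemma 5.2. Let $P_i$ be the oriented path on $x_0,\dots,x_i$. For $1\le i\le\ell$, define the sign $\sigma_i$ by $x_{i-1}\in N^{\sigma_i}(x_i)$.

**Definition 5.3** ($(i,Z)$-good). Let $Z\subseteq V$ and $0\le i\le\ell$. A vertex $v\in V\setminus Z$ is *$(i,Z)$-good* if the following holds. For every $F\subseteq V\setminus Z$ with $v\in F$ and $|F|\le k-i$, there is an embedding of $P_i$ in $D$ that maps $x_i$ to $v$ and all other vertices outside $F$.

Every vertex outside $Z$ is $(0,Z)$-good. An $(i,Z)$-good vertex is also $(i,Z')$-good for every $Z'\supseteq Z$ not containing it; we use this without further comment. For $i\ge1$ there are two extension rules.

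**(G1)** If $v$ has an $(i-1,Z)$-good $\sigma_i$-neighbour $u$, and $Z\cup\{u\}\subseteq Z'\subseteq V\setminus\{v\}$, then $v$ is $(i,Z')$-good.

**(G2)** If $v\notin Z$ has at least $k$ $\sigma_i$-neighbours that are $(i-1,Z)$-good, then $v$ is $(i,Z)$-good.

In both cases, given $F$, there is an $(i-1,Z)$-good $\sigma_i$-neighbour $u$ of $v$ outside $F$. Apply its defining property to $F\cup\{u\}$, and add $v$ to the resulting path.

The next lemma builds the new reservoir.

**Lemma 5.4.** *Let $0\le i<j\le\ell$ and $\sigma_{i+1}=\dots=\sigma_j=\sigma$. Suppose that every vertex of $E\subseteq V\setminus Z$ is $(i,Z)$-good or $(i+1,Z)$-good. Then there are disjoint sets $W,X\subseteq E$ such that, with $Z':=Z\cup W$,*

*(a) $\chi(W)\le j-i$, the set $X$ is acyclic, and $\chi(X)\le(j-i)c$;*

*(b) every vertex of $X$ is both $(j-1,Z')$-good and $(j,Z')$-good;*

*(c) every vertex of $E\setminus(W\cup X)$ is $(j,Z')$-good or has a $\sigma$-neighbour in $X$.*

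*Proof.* Reversing all arcs of $D$ and $T$ if necessary, assume that $\sigma=+$. Set $W_i=X_i:=\emptyset$. For $t=i+1,\dots,j$ we construct sets $W_t,X_t$ that satisfy (a)–(c) with $t$ in place of $j$. Write $Z_t:=Z\cup W_t$.

Suppose that $W_t,X_t$ are defined, where $i\le t<j$. Let $G$ consist of the vertices of $E\setminus(W_t\cup X_t)$ that are $(t,Z_t)$-good and have no out-neighbour in $X_t$. Let
$$S:=\{v\in G:\deg^+(v,G)<k\}.$$
By Lemma 4.6, $D[S]$ has an acyclic absorbing set $A$ with $\chi(A)\le c$. No arc goes from $A$ to $X_t$, so $X_t\cup A$ is acyclic. Let $K$ be a kernel of $D[X_t\cup A]$, and set
$$W_{t+1}:=W_t\cup K,\qquad X_{t+1}:=(X_t\cup A)\setminus K .$$
Assertion (a) is immediate.

All vertices of $X_t\cup A$ are $(t,Z_t)$-good. By (G1), every vertex outside $Z_{t+1}$ with an out-neighbour in $K$ is $(t+1,Z_{t+1})$-good. This includes all of $X_{t+1}$, which gives (b).

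For (c), let $v\in E\setminus(W_{t+1}\cup X_{t+1})$; in particular, $v\notin X_t\cup A$. If $v$ has an out-neighbour in $X_t\cup A=K\cup X_{t+1}$, we are done. Suppose that it has none. There are two cases.

- If $v$ is $(t,Z_t)$-good, then $v\in G$. Since $A$ does not absorb $v$, we have $v\notin S$. By (G2), $v$ is $(t+1,Z_t)$-good.
- If $v$ is not $(t,Z_t)$-good, then $t=i$, as otherwise (c) would fail for $t$. So $v$ is $(i+1,Z)$-good by assumption. ∎

*Proof of Lemma 5.2.* Suppose that $\chi(D)\ge f(T')+2\ell+2bc$. We shall find a set $\widehat Z$ with $\chi(\widehat Z)\le2\ell+2bc$ such that every vertex outside $\widehat Z$ is $(\ell,\widehat Z)$-good. This suffices: embed $T'$ in $D-\widehat Z$, and apply Definition 5.3 to the image of $x_\ell$, with $F$ the image of $T'$.

Split $\sigma_1,\dots,\sigma_\ell$ into maximal runs of equal signs. Each run has length at most $b$. For each index $i$ such that a run starts with $\sigma_{i+1}$, we construct disjoint sets $Z,Y\subseteq V$ with the following properties.

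**(I1)** $\chi(Z)\le2i$, the set $Y$ is acyclic, and $\chi(Y)\le bc$.

**(I2)** Every vertex of $Y$ is both $(i-1,Z)$-good and $(i,Z)$-good.

**(I3)** Every vertex outside $Z\cup Y$ is $(i,Z)$-good or has a neighbour in $Y$.

For $i=0$ take $Z=Y=\emptyset$. Now let $Z,Y$ be given for $i$, and let the run be $\sigma_{i+1},\dots,\sigma_j$. By symmetry, assume that its sign is $+$. If $Y\neq\emptyset$, then $i>0$ and $\sigma_i=-$.

**Step 1: Advancing the old reservoir.** If $j=\ell$, set $Y':=\emptyset$. Otherwise, for $t=i+1,\dots,j$, let $K_t$ be a kernel of the digraph induced by $Y\setminus(K_{i+1}\cup\dots\cup K_{t-1})$, and set
$$Y':=Y\setminus(K_{i+1}\cup\dots\cup K_j).$$
By (G1) and induction on $t$, every vertex of $Y\setminus(K_{i+1}\cup\dots\cup K_t)$ is $(t,Z\cup K_{i+1}\cup\dots\cup K_t)$-good.

In either case set $Z^*:=Z\cup(Y\setminus Y')$. Every vertex of $Y'$ is both $(j-1,Z^*)$-good and $(j,Z^*)$-good.

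**Step 2: Building the new reservoir.** Let $E$ consist of the vertices outside $Z\cup Y$ that have no neighbour in $Y'$. Consider $v\in E$ that is not $(i,Z)$-good. By (I3), it has a neighbour $y\in Y\setminus Y'\subseteq Z^*$. We apply (I2) and (G1).

- If $y\in N^-(v)$, then $y$ is a $\sigma_i$-neighbour of $v$, so $v$ is $(i,Z^*)$-good.
- If $y\in N^+(v)$, then $y$ is a $\sigma_{i+1}$-neighbour of $v$, so $v$ is $(i+1,Z^*)$-good.

Hence Lemma 5.4 applies to $E$ and $Z^*$. Let $W,X\subseteq E$ be the sets it provides.

**Step 3: Merging the reservoirs.** Suppose that $j<\ell$. We check that $Z^*\cup W$ and $Y'\cup X$ satisfy (I1)–(I3) for $j$.

We have $\chi(Z^*\cup W)\le2i+(j-i)+(j-i)=2j$. Since $X\subseteq E$, there is no arc between $X$ and $Y'$. Thus $Y'\cup X$ is acyclic, and
$$\chi(Y'\cup X)=\max\{\chi(Y'),\chi(X)\}\le bc .$$
This proves (I1). Property (I2) follows from Step 1 and Lemma 5.4(b). For (I3), a vertex outside both new sets either has a neighbour in $Y'$, or lies in $E\setminus(W\cup X)$ and is covered by Lemma 5.4(c).

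**Step 4: The last run.** Suppose that $j=\ell$. Then $E=V\setminus(Z\cup Y)$. Set $\widehat Z:=Z\cup Y\cup W\cup X$. By Lemma 5.4(b), (c) and (G1), every vertex outside $\widehat Z$ is $(\ell,\widehat Z)$-good. Finally,
$$\chi(\widehat Z)\le2i+bc+(\ell-i)+bc\le2\ell+2bc.\qquad∎$$

### 5.4 Proof of Theorem 1.2

Let $m:=\max\{2,\lceil C'\log k\rceil\}$, where $C'$ is the number given by Lemma 5.1 for $\varepsilon$. We reduce $T$ to a single vertex in two phases.

As long as the current tree has at least $2m$ leaves, at least $m$ of them are sinks or at least $m$ are sources. Delete $m$ such leaves. By Lemma 5.1, this lowers $f$ by at most $2+\varepsilon$ per deleted vertex.

Now the tree has fewer than $2m$ leaves. If it is not a path, take a pendant path from a leaf to the nearest vertex of degree at least three, and delete all its vertices except the last. This reduces the number of leaves by one. Once the tree is a path, delete all its vertices except one end. This phase uses fewer than $2m$ applications of Lemma 5.2. Each lowers $f$ by at most $2$ per deleted vertex, plus $2bc$.

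A single vertex has $f=1$. Therefore
$$f(T)\le1+(2+\varepsilon)(k-1)+4mbc\le(2+\varepsilon)k+Cb\log^4k$$
for a suitable $C=C(\varepsilon)$. ∎

## 6 Arbitrary trees

We now prove Theorem 1.4. We record the reasons why a tree cannot be embedded in a form that no longer mentions the tree. In this form, a problem of size $N$ reduces to about $N/\log N$ problems of size $O(\log N)$.

### 6.1 Blocking systems

**Definition 6.1** (Blocking system). Let $N\ge0$ be an integer. A *blocking system of height $N$* in a digraph $D$ is a set $\mathcal B$ of quadruples $(v,\sigma,B,w)$. Here $v$ is a vertex (the *base*), $\sigma$ is a sign, $B\subseteq V(D)\setminus\{v\}$, and $w$ is an integer (the *weight*) with $|B|\le w\le N$. We require the following.

**(B1)** Every vertex is the base of some quadruple.

**(B2)** For every $(v,\sigma,B,w)\in\mathcal B$ and every $u\in N^\sigma(v)\setminus B$, there is a quadruple $(u,\sigma',B',w')\in\mathcal B$ with
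$$w'<w,\qquad B\subseteq B',\qquad|B'\setminus B|\le w-w'.$$

Let $\Phi(N)$ be the supremum of $\chi(D)$ over all digraphs $D$ that have a blocking system of height $N$.

The function $\Phi$ is non-decreasing. Note also that discarding all quadruples above a given weight preserves (B2).

**Lemma 6.2.** *If $D$ does not contain some oriented tree $T$ of order $k\ge2$, then $D$ has a blocking system of height $2k$.*

*Proof.* An *obstruction at $v$* is a pair $(R,B)$, where $R$ is a rooted oriented tree and $B\subseteq V(D)\setminus\{v\}$, such that $D-B$ has no copy of $R$ with its root at $v$. Necessarily $e(R)\ge1$, where $e(R)$ is the number of arcs. The obstruction is *simple* if the root has degree one.

**Claim 6.2.1.** *For every obstruction $(R,B)$ at $v$ there is a simple obstruction $(R',B')$ at $v$ with $B\subseteq B'$ and $|B'\setminus B|\le e(R)-e(R')$.*

*Proof of Claim 6.2.1.* If the root has degree at least two, write $R=R_1\cup R_2$, where $R_1$ and $R_2$ are subtrees that share only the root and each have an arc. If $(R_1,B)$ is an obstruction at $v$, pass to it. Otherwise $D-B$ contains a copy of $R_1$ rooted at $v$. Let $Q$ be the set of its $e(R_1)$ non-root vertices. Then $(R_2,B\cup Q)$ is an obstruction at $v$, and we pass to that. Repeating this proves the claim. ∎

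For each simple obstruction $(R,B)$ at a vertex $v$, let $\sigma$ be the sign for which the root of $R$ has a $\sigma$-neighbour, and let $w:=2e(R)+|B|$. Put $(v,\sigma,B,w)$ into $\mathcal B$ whenever $w\le2k$. The pair $(T,\emptyset)$, with any root, is an obstruction at every vertex. So Claim 6.2.1 gives (B1).

For (B2), let $u\in N^\sigma(v)\setminus B$. Delete the root of $R$, and root the remaining tree $R^-$ at the former neighbour of the root. Then $(R^-,B\cup\{v\})$ is an obstruction at $u$. By Claim 6.2.1, there is a simple obstruction $(R',B')$ at $u$ with $B\subseteq B'$ and
$$1\le|B'\setminus B|\le e(R)-e(R').$$
Its weight $w'$ satisfies
$$w-w'=2\big(e(R)-e(R')\big)-|B'\setminus B|\ge|B'\setminus B|\ge1.\qquad∎$$

**Lemma 6.3.** *We have $\Phi(N)\le2(N+1)(2N+1)$.*

*Proof.* For every vertex $v$, choose a quadruple $(v,\sigma_v,B_v,w_v)$ of minimum weight. Partition the vertices into at most $2(N+1)$ classes according to $(\sigma_v,w_v)$. By (B2) and minimality, every $\sigma_v$-neighbour of $v$ in its own class lies in $B_v$. By Fact 2.1, each class has chromatic number at most $2N+1$. ∎

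### 6.2 Reducing the height

**Lemma 6.4.** *There is a number $C$ such that for all integers $N\ge2$ and $m$ with $C\log N\le m\le N$,*
$$\Phi(N)\le\Phi(N-m)+2\Phi(4m).$$

*Proof.* Let $\mathcal B$ be a blocking system of height $N$ in $D$. For every vertex $v$, choose a quadruple $(v,\sigma_v,B_v,w_v)$ of minimum weight, and set $U:=\{v:w_v>N-m\}$.

Let $H$ be the auxiliary digraph on $U$ in which the out-neighbourhood of $v$ is $B_v\cap U$. Its out-degrees are at most $N$. By Lemma 3.2, there is a partition $U=U_1\cup U_2$ such that $H[U_1]$ and $H[U_2]$ are $2N^2$-tame. Lemma 4.1 with $\eta=1$ gives sets $K_i\subseteq U_i$ such that
$$|B_v\cap K_i|\ge m\ \text{ for }v\in U_i\setminus K_i,\qquad\quad|B_v\cap K_i|\le2m\ \text{ for }v\in K_i. \tag{6.1}$$
Set $K:=K_1\cup K_2$. The lemma follows from the next two claims.

**Claim 6.4.1.** *The digraph $D-K$ has a blocking system of height $N-m$.*

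*Proof of Claim 6.4.1.* Replace each quadruple $(v,\sigma,B,w)$ with $v\notin K$ by
$$(v,\ \sigma,\ B\setminus K,\ w-|B\cap K|).$$
The new set has size at most the new weight. Property (B2) holds in $D-K$: since $B\subseteq B'$, the difference of the two weights does not decrease. By (6.1) and the definition of $U$, every vertex of $D-K$ is now the base of a quadruple of weight at most $N-m$. Discard the heavier quadruples. ∎

**Claim 6.4.2.** *For $i=1,2$, the digraph $D[K_i]$ has a blocking system of height $4m$.*

*Proof of Claim 6.4.2.* As $K_i\subseteq U$, every quadruple $(v,\sigma,B,w)\in\mathcal B$ with $v\in K_i$ satisfies $N-m<w\le N$. Keep those of them for which
$$|B\cap K_i|\le2m+N-w, \tag{6.2}$$
and replace each by
$$(v,\ \sigma,\ B\cap K_i,\ w-N+4m).$$
The new weights lie in $(3m,4m]$, and the new sets have size less than $3m$. By (6.1), the chosen quadruples of minimum weight are kept, so (B1) holds.

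For (B2), take a kept quadruple $(v,\sigma,B,w)$ and a vertex $u\in(N^\sigma(v)\cap K_i)\setminus B$. Let $(u,\sigma',B',w')$ be given by (B2) for $\mathcal B$. Then
$$|B'\cap K_i|\le|B\cap K_i|+w-w'\le2m+N-w'.$$
So this quadruple satisfies (6.2) and is kept too. The three conditions in (B2) survive intersecting the sets with $K_i$ and shifting both weights equally. ∎

This completes the proof of Lemma 6.4. ∎

### 6.3 Proof of Theorem 1.4

Let $N$ be large, and set $m:=\lceil C\log N\rceil$ with $C$ as in Lemma 6.4. Apply that lemma with this $m$ to the heights $N,N-m,N-2m,\dots$, until the height drops below $m$. We obtain
$$\Phi(N)\le2\frac Nm\Phi(4m)+\Phi(m)\le3\frac Nm\Phi(4m).$$
Write $\varphi(N):=\Phi(N)/N$ and $g(N):=4\lceil C\log N\rceil$. There is a constant $N_0$ such that for all $N\ge N_0$,
$$\varphi(N)\le12\,\varphi(g(N)),\qquad g(N)<N,\qquad g(g(N))\le\log N.$$
So $O(\log^*N)$ applications of $g$ bring $N$ below $N_0$, where $\varphi$ is bounded by Lemma 6.3. Hence $\Phi(N)\le2^{O(\log^*N)}N$.

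By Lemma 6.2, every oriented tree $T$ of order $k$ satisfies $f(T)\le\Phi(2k)+1\le2^{O(\log^*k)}k$. ∎
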